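\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\title{Infinitesimal deformations of smooth symmetric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\CC{\mathbb{C}}\def\RR{\mathbb{R}}\def\PP{\mathbb{P}}
\def\cO{\mathcal{O}}\def\cF{\mathcal{F}}\def\cL{\mathcal{L}}\def\cV{\mathcal{V}}
\def\cS{\mathcal{S}}\def\cN{\mathcal{N}}\def\cM{\mathcal{M}}\def\cP{\mathcal{P}}
\def\fg{\mathfrak g}\def\fk{\mathfrak k}\def\fp{\mathfrak p}\def\fl{\mathfrak l}
\def\sA{\mathsf A}\def\sB{\mathsf B}\def\sC{\mathsf C}\def\sD{\mathsf D}\def\sG{\mathsf G}
\def\ep{\varepsilon}\def\lra{\longrightarrow}
\def\tX{\widetilde X}\def\tD{\widetilde D}

\begin{document}

\begin{abstract}
Smooth projective symmetric varieties of Picard number one are known to be infinitesimally rigid. We remove the hypothesis on the Picard number. For an irreducible symmetric space we compute $H^1(X,T_X)$ for every smooth projective embedding $X$. It vanishes unless the colored fan contains one of two explicit configurations, of types $\sA$ and $\sD$. For an arbitrary symmetric space we compute it for every smooth Fano embedding. Among those of Picard number at most two, exactly four are not rigid.
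\end{abstract}

\maketitle

\section{Introduction}

Bott proved that flag varieties are infinitesimally rigid, meaning that $H^1(X,T_X)=0$ \cite{bott}, and the same question arises for compactifications of other homogeneous spaces. For symmetric varieties of Picard number one, classified by Ruzzi \cite{ruzzi10,ruzzi11}, the answer is known. Kim and Park treated five of the six non homogeneous ones \cite{kp19}. Manivel treated the last one, the double Cayley Grassmannian, and concluded that all of them are infinitesimally rigid \cite{manivel}. Global rigidity has since been proved for the four varieties of type $\sA_2$ \cite{cfl} and for the double Cayley Grassmannian \cite{kp23}.

In this paper we let the Picard number be arbitrary. The closest earlier results that we know are the following.
\begin{enumerate}
\item Smooth \emph{toroidal Fano} spherical varieties are infinitesimally rigid, by Bien and Brion \cite{bb}, who rely on a vanishing theorem of Knop \cite{knop}. Wonderful group compactifications are even rigid under Fano deformations \cite{fuli}.
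\item For smooth complete \emph{toric} varieties, Ilten expressed $H^1(X,T_X)$ through the connected components of certain graphs \cite{ilten}.
\item \emph{Horospherical} varieties were treated by Pasquier and Perrin in Picard number one \cite{pp}, and by Pasquier and Villeneuve in rank one and Picard number two \cite{pv}.
\end{enumerate}
The cohomology of line bundles on toroidal group compactifications is also known \cite{tchoudjem}. The varieties that we consider are in general neither toroidal nor Fano, and their boundary divisors are singular.

Let $G/H$ be a complex symmetric space of rank $n$, with weight lattice $M$, dual lattice $N$, restricted root system $R\subset M$ and simple restricted roots $S$. It is \emph{irreducible} if $R$ is irreducible and spans $M_\RR$. An embedding $X$ is described by its colored fan, whose cones are generated by the vectors $v_D\in N$ of the boundary divisors $D$ and by simple coroots $\alpha^\vee$. We write $V_\mu$ for the simple $G$-module of highest weight $\mu$, and $\omega_i,\omega_i^\vee$ for the fundamental weights and coweights of $R$. Our first result is a complete answer in the irreducible case.

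\begin{theorem}\label{thm1}
Let $X$ be a smooth projective embedding of an irreducible symmetric space. Then $X$ is infinitesimally rigid if $R$ is not of type $\sA$ or $\sD$, and also if $M$ is the root lattice.

In general, $H^1(X,T_X)$ is the direct sum of the modules $V_{\omega_1}$, over the choices of $\alpha_1\in S$ that extend to a Bourbaki numbering for which $\omega_1\in M$ and one of the following holds. Here $\tau=\langle v,\alpha_1^\vee,\dots,\alpha_{n-2}^\vee\rangle$.
\begin{itemize}
\item[(A)] $R$ has type $\sA_n$ with $n\ge2$, and for $v=-\omega_1^\vee-\omega_n^\vee$ the colored fan contains $\tau$ but not $\langle\tau,\alpha_{n-1}^\vee\rangle$.
\item[(D)] $R$ has type $\sD_n$ with $n\ge3$, and for $v=-\omega_1^\vee$ the colored fan contains $\tau$ but neither $\langle\tau,\alpha_{n-1}^\vee\rangle$ nor $\langle\tau,\alpha_n^\vee\rangle$.
\end{itemize}
\end{theorem}

For instance, every smooth projective equivariant compactification of an adjoint simple group is infinitesimally rigid. For $G_2$ this includes the double Cayley Grassmannian.

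Theorem \ref{thm1} rests on an extension of Ilten's formula. The singular locus of a boundary divisor $D$ turns out to be a disjoint union of irreducible varieties $Z_\alpha$, indexed by some simple roots $\alpha$. For a dominant $\mu\in M$ with $\mu(v_D)=-1$, let $\Gamma_D(\mu)$ be the graph whose vertices are
\begin{enumerate}
\item the boundary divisors $D'\ne D$ that meet $D$ and satisfy $\mu(v_{D'})<0$,
\item the components $Z_\alpha$ of $\mathrm{Sing}(D)$ such that $\mu(\alpha^\vee)=0$,
\end{enumerate}
two vertices being joined when they have a common point on $D$. Two colors are \emph{twins} if they have the same image in $N$. This only happens when $G/H$ has a Hermitian factor.

\begin{theorem}\label{thm2}
Let $X$ be a smooth projective symmetric variety in which no twin color contains a $G$-orbit. Then
$$H^1(X,T_X)\simeq\bigoplus_D\ \bigoplus_{\mu}V_\mu\otimes\widetilde H^0(\Gamma_D(\mu),\CC),$$
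where $\mu$ runs over the dominant weights in $M$ with $\mu(v_D)=-1$.
\end{theorem}

The hypothesis is automatic for Fano varieties. In view of \cite{manivel} and \cite{bb} one could expect all of these to be rigid, but this is false. For $a=1,2,4,8$, let $X_a$ be the smooth completion of Picard number one of $SL_3/SO_3$, $SL_3$, $SL_6/Sp_6$, $E_6/F_4$ respectively. It has two closed orbits. Let $X'_a$ be the blowup of one of them, and $X''_a$ the blowup of $X'_a$ along the intersection of its two boundary divisors.

\begin{theorem}\label{thm3}
Let $X$ be a smooth Fano symmetric variety.
\begin{enumerate}
\item The $G$-module $H^1(X,T_X)$ is multiplicity free. Its highest weights are given by Proposition \ref{fano}.
\item If $X$ has Picard number at most two, it is infinitesimally rigid unless it is one of $X'_1,X'_2,X'_4,X'_8$.
\item If $G/H$ is irreducible, $X$ is infinitesimally rigid unless it is one of these four, or one of $X''_2,X''_4,X''_8$.
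\end{enumerate}
These seven varieties are Fano, and they have $h^1(T_X)=3a+3$.
\end{theorem}

The proofs do not use the classification in Picard number one. We do not claim that the seven varieties are new as Fano manifolds; see \cite{ruzzi12} for Fano symmetric varieties of low rank. As in \cite{bb,pp}, we compare $T_X$ with the sheaf of vector fields tangent to the boundary. The new steps are the description of the quotient along the singularities of the boundary, the computation of its cohomology, and the treatment of twin colors. One case is left open: that of a non Fano embedding of a reducible space, in which a twin color contains an orbit.

\section{Local structure}

\subsection{Colored fans}
Let $G$ be a connected reductive group, $\theta$ an involution, and $(G^\theta)^0\subset H\subset G^\theta$. Allowing $H\subset N_G(G^\theta)$ gives nothing more, as one can divide $G$ by a central subgroup. Fix a $\theta$-stable maximal torus $T$ containing a maximal split torus, and a Borel subgroup $B\supset T$ such that $BH$ is open. We use the following facts from \cite{vust} and \cite[\S 26]{timashev}.
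\begin{enumerate}
\item $M$ is the lattice of weights $\lambda$ of the $B$-eigenfunctions $f_\lambda\in\CC(G/H)$, and $\theta$ acts on it by $-1$. The restricted roots are the nonzero vectors $\gamma-\theta\gamma$, for $\gamma$ a root of $G$.
\item For $\alpha\in S$, let $\alpha^\vee\in N$ be the coroot of $\alpha$, or of $2\alpha$ if this is a root. A weight $\lambda\in M$ is dominant if and only if all $\lambda(\alpha^\vee)\ge0$, and then $f_\lambda$ is regular on $G/H$.
\item The valuation cone is $\cV=\{u\in N_\RR:\alpha(u)\le0\text{ for all }\alpha\in S\}$.
\item Each color maps to some $\alpha^\vee$, and we say that it has type $\alpha$. There are one or two colors of each type. Twins come from a Hermitian factor of $G/H$. They are the pull-backs of the Schubert divisors by the two projections of this factor onto compact Hermitian symmetric spaces.
\end{enumerate}

From now on $X$ is a smooth projective embedding of $G/H$, with boundary $\partial X$. We call its $B$-stable prime divisors \emph{generators}, and we denote them by their images in $N$. A root $\alpha\in S$ is non-positive on every generator, except on the colors of type $\alpha$.

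The generators containing a closed orbit form a basis of $N$. They span a \emph{maximal cone}, and the maximal cones cover $\cV$. If $u\in\cV$ lies in a maximal cone, the set of generators on which $u$ has a positive coefficient does not depend on this cone. Two generators are \emph{adjacent} if they belong to a common maximal cone.

\begin{lemma}\label{convex}
Let $\tau$ be a set of generators, and $K\subset\cV$ a convex set meeting some maximal cone that contains $\tau$. Suppose that in every such cone, the points of $K$ have positive coefficients on all the elements of $\tau$. Then every maximal cone meeting $K$ contains $\tau$.
\end{lemma}

\begin{proof}
The maximal cones that contain $\tau$, and those that do not, cut out two disjoint closed subsets of $K$ whose union is $K$.
\end{proof}

\subsection{Blocks}
Let $\fp^*\oplus\fk\oplus\fp$ be a simple Lie algebra with a grading of depth one. We call the $\fk$-module $\fp$ a \emph{block}. Let $\ep_1,\dots,\ep_k$ be the usual sequence of strongly orthogonal roots of $\fp^*$, starting from the highest root; $k$ is the rank of the block.

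The highest weight vectors of $\CC[\fp]$ are the monomials in the \emph{minors} $\Delta_1,\dots,\Delta_k$, where $\Delta_i$ has degree $i$ and weight $\ep_1+\dots+\ep_i$ \cite{schmid}. We set $\Delta_0=1$. The orbits in $\fp$ are indexed by their rank $j\le k$, and $\Delta_i$ vanishes on the orbit of rank $j$ if and only if $i>j$. The highest weight of $\fp$ is $-\gamma$ for a simple root $\gamma$, with $(\ep_i,\gamma)=0$ for $i<k$ and $(\ep_k,\gamma)>0$. We denote a highest weight vector of $\fp$ by $c$.

A simple Jordan algebra is a block, for its structure algebra $\fk$. In this case $\Delta_k$ is the determinant, and $\partial_c\Delta_k$ is a nonzero multiple of $\Delta_{k-1}$ \cite{fk}.

\subsection{Charts}
Let $Y$ be a closed orbit, with maximal cone $\sigma$. The \emph{chart} $X_Y$ is the complement of the generators that do not contain $Y$. Let $P=P^uL$ be its stabilizer, with $L\supset T$. The local structure theorem gives $X_Y\simeq P^u\times\Sigma$, for a smooth affine spherical $L$-variety $\Sigma$ with a fixed point \cite[\S15]{timashev}. By Luna's slice theorem, $\Sigma$ is an $L$-module.

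\begin{prop}\label{charts}
There is a decomposition $\Sigma=J\oplus J'$ with the following properties.
\begin{enumerate}
\item $J$ is a sum of simple Jordan algebras, and $J'$ is a sum of blocks, one for each twin color containing $Y$. The Lie algebra of $L$ acts through the direct sum of the corresponding algebras $\fk$.
\item The generators of $\sigma$ are the zero loci of the minors of all these blocks. The boundary divisors are defined by the determinants of the blocks of $J$, and the twin colors by the last minors of the blocks of $J'$.
\item In a block of $J$ of rank $k$, the color $\{\Delta_i=0\}$, $i<k$, has type the root
$u\mapsto 2u(\Delta_i)-u(\Delta_{i-1})-u(\Delta_{i+1})$.
\end{enumerate}
\end{prop}

Here $u(\Delta_i)$ is the pairing of $u$ with the weight of $\Delta_i$. By (2), it is the coefficient of $u$ on the generator $\{\Delta_i=0\}$.

\begin{proof}
Let $I\subset S$ be the set of types of the colors containing $Y$. Choose a dominant $\mu\in M$ that vanishes on $\alpha^\vee$ exactly for $\alpha\in I$, and let $P_I$ be the stabilizer of $\CC f_\mu$. Since $\theta\mu=-\mu$, the group $L_I=P_I\cap\theta(P_I)$ is a Levi subgroup of $P_I$. The $P_I$-orbit of the base point is $P_I^u\times L_I/(L_I\cap H)$. It is affine, so its complement in $G/H$ is the union of the $P_I$-stable colors, which are those of type outside $I$. The symmetric space $L_I/(L_I\cap H)$ has simple restricted roots $I$.

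\smallskip\noindent\emph{First case: no twin color contains $Y$.} Then $L=L_I$, and $\Sigma\cap G/H=L/(L\cap H)$ is the open orbit of $\Sigma$. We follow the argument of Koecher and Vinberg \cite[Theorem III.3.1]{fk}. Write $\fl=\fl^+\oplus\fl^-$ for the eigenspaces of $\theta$.

The $\theta$-twist of each simple summand of $\Sigma$ is its dual. So this summand has a nondegenerate bilinear form for which $\fl^+$ acts by skew operators and $\fl^-$ by symmetric ones. The form is unique up to a scalar and nonzero on the line of $\fl^+$-invariants, hence symmetric. Let $b$ be the sum of these forms.

Let $e\in\Sigma$ be the base point. For $x\in\Sigma$, let $m_x\in\fl^-$ be defined by $m_xe=x$. The product $xy=m_xy$ is commutative with unit $e$, we have $b(xy,z)=b(x,yz)$, and $\fl^+$ acts by derivations. As $\delta=[m_y,m_z]$ is a skew derivation, $b(\delta(x^2),x)$ is equal both to $2b(\delta x,x^2)$ and to $-b(\delta x,x^2)$. Therefore
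$$0=b(\delta(x^2),x)=b\big(x^2(xy)-x(x^2y),z\big),$$
and $\Sigma$ is a Jordan algebra.

The algebra $\fl$ acts through $\fl^-\oplus[\fl^-,\fl^-]$, which is the structure algebra. The ideals are therefore the submodules, and $\Sigma$ is a sum of simple Jordan algebras. The open orbit is the set of invertible elements, and the simple restricted roots of a block are the $\ep_i-\ep_{i+1}$. This proves the three statements, with $J'=0$.

\smallskip\noindent\emph{General case.} Two twins cannot both contain $Y$, since the generators of $\sigma$ form a basis. The twins of the colors containing $Y$ are the pull-backs of the Schubert divisors by a projection $L_I/(L_I\cap H)\to L_I/Q$. Here $Q$ is opposite to $P\cap L_I$, and its unipotent radical $\fp$ is a sum of blocks, one for each Hermitian factor involved. So $\Sigma\cap G/H$ is the fiber $\fp\times L/H'$ of this projection, where $L/H'$ is the symmetric space formed by the other factors.

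Let $z$ be a central cocharacter of $L$, lying in these Hermitian factors, that acts on $\fp$ with a single positive weight. Let $J=\Sigma^z$, and let $J'$ be its $L$-stable complement. The fixed locus of $z$ in $\Sigma\cap G/H$ is $L/H'$. So $L/H'$ is open in $J$, and $z$ has the same single weight on $J'$ as on $\fp$.

For $y\in L/H'$, the open immersion $\fp\times\{y\}\to y+J'$ commutes with $z$, so it is a linear isomorphism. By Schur's lemma it is given on each block by a scalar depending on $y$. Thus $\Sigma\cap G/H=L/H'\times J'$, and the first case applies to $J$.
\end{proof}

\noindent\emph{Remark.} When $J'=0$ this is close to Ruzzi's smoothness criterion. Theorem 2.1 in the arXiv version of \cite{ruzzi11} would exclude $J'\ne0$ when $R$ is not reduced. The variety $X_0$ of Section \ref{twins} shows that this case does occur, so we have given a direct proof.

\medskip
Let us read a block of $J$ starting from its determinant. Its generators are $v,\alpha_1^\vee,\dots,\alpha_{k-1}^\vee$, where $v=v_D$ and the $\alpha_i$ form a chain of type $\sA$. We have $\alpha_1(v)=-1$ and $\alpha_i(v)=0$ for $i>1$, and each $\alpha_i$ vanishes on the generators of the other blocks.

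We say that $\alpha\in S$ is \emph{singular for $D$} if it has a single color, this color is adjacent to $v$, and $\alpha(v)<0$. A maximal cone containing $v$ contains the color of at most one singular root, namely $\alpha_1$. On the chart, the singular locus of $D$ is the irreducible locus of rank at most $k-2$. So $Z=\mathrm{Sing}(D)$ is a disjoint union of varieties $Z_\alpha$, one for each singular root. The generators containing $Z_\alpha$ are $v$ and $\alpha^\vee$.

If $J'=0$, a point $u\in\sigma$ belongs to $\cV$ if and only if the sequence $u(\Delta_0),\dots,u(\Delta_k)$ is convex in each block. So $\sigma\cap\cV$ is spanned by the vectors
\begin{equation}\label{rays}
u_j=jv+(j-1)\alpha_1^\vee+\dots+\alpha_{j-1}^\vee,\qquad 1\le j\le k,
\end{equation}
of all the blocks.

\section{Vector fields}

\subsection{Vector fields on a block}
Let $E(\fp)$ be the quotient of the module $\CC[\fp]\otimes\fp$ of vector fields on a block by the $\CC[\fp]$-submodule generated by $\fk$.

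\begin{lemma}\label{block}
Every highest weight vector of $E(\fp)$ is proportional to the class of $f\partial_c$, for some monomial $f$ in $\Delta_1,\dots,\Delta_{k-1}$. If $\fp$ is a Jordan algebra, the map $\xi\mapsto\xi(\Delta_k)$ identifies $E(\fp)$ with the ideal, in $\CC[\fp]/(\Delta_k)$, of the locus of rank at most $k-2$.
\end{lemma}

\begin{proof}
Let $(X_i)$ and $(X^i)$ be dual bases of $\fk$ for the Killing form of the ambient simple Lie algebra, and let $\Psi=\sum X_i\otimes X^i$. For $f\in\CC[\fp]$ and $y\in\fp$, the value of the vector field $\Psi(f\otimes y)$ at $x$ is, up to sign,
$$[[x,df_x],y]=[[y,df_x],x].$$
Since $[y,df_x]\in\fk$ depends polynomially on $x$, the image of $\Psi$ vanishes in $E(\fp)$.

Consider the tensor product of $\fp$ with the submodule of $\CC[\fp]$ of highest weight $\lambda$. On its component of highest weight $\eta$, the operator $\Psi$ acts by a scalar. Comparing Casimir eigenvalues shows that this scalar is at most $-(\lambda,\gamma)$, with equality only for $\eta=\lambda-\gamma$. Moreover $(\lambda,\gamma)\ge0$, with equality only if the monomial of weight $\lambda$ does not involve $\Delta_k$. So $\Psi$ is invertible on all components except those generated by the vectors $f\partial_c$ of the statement.

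In the Jordan case $f\partial_c$ maps to a nonzero multiple of $f\Delta_{k-1}$. These are exactly the highest weight vectors of the ideal.
\end{proof}

For a boundary divisor $D$ with singular locus $Z$, let $\cF_D\subset\cO_D(D)$ be the subsheaf of sections vanishing on $Z$. The determinants of distinct blocks involve distinct variables. So Proposition \ref{charts} and Lemma \ref{block} give an exact sequence
\begin{equation}\label{seq}
0\lra T_X(-\log\partial X)\lra T_X\lra\bigoplus_D\cF_D\lra0.
\end{equation}
They also show that $T_X(-\log\partial X)$ is generated by $\fg$ on the charts with $J'=0$.

\subsection{Logarithmic vector fields}
The next statement belongs to the family of vanishing theorems of \cite{knop,bb,pp}. It has a short proof here because $G/H$ is affine.

\begin{prop}\label{log}
There is a $G$-stable coherent subsheaf $\cS\subset T_X(-\log\partial X)$, containing the vector fields induced by $\fg$, such that $H^i(X,\cS)=0$ for $i>0$. If no twin color contains an orbit, then $\cS=T_X(-\log\partial X)$.
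\end{prop}

\begin{proof}
Embed $G/H$ as a closed orbit in a $G$-module. Let $\pi:\tX\to X$ be a smooth projective toroidal embedding that dominates both $X$ and the projective closure of this orbit. The pull-back $A$ of the hyperplane at infinity is nef and big, and its support is $\partial\tX$.

The vector bundle $\widetilde\cS=T_{\tX}(-\log\partial\tX)$ is generated by $\fg$ \cite[\S29]{timashev}. Let $p:\PP\to\tX$ be its projective bundle of quotients, $\zeta$ the tautological class, and $d=\dim X$. Then $\zeta$ is nef and $K_\PP=-d\zeta-p^*\partial\tX$. For a nef divisor $A'$ on $\tX$ and a small rational $t>0$, write
$$\zeta+p^*A'=K_\PP+p^*(\partial\tX-tA)+\big((d+1)\zeta+p^*(A'+tA)\big).$$
The middle term has simple normal crossings and coefficients in $(0,1)$. The last term is nef, and it is big because $\zeta^{d-1}(p^*A)^d>0$. By the Kawamata--Viehweg theorem, $H^i(\tX,\widetilde\cS(A'))=0$ for $i>0$.

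Taking for $A'$ the pull-backs of sufficiently ample divisors, we get $R^i\pi_*\widetilde\cS=0$ for $i>0$. Taking $A'=0$, we see that $\cS=\pi_*\widetilde\cS$ has no higher cohomology. The last statement holds because $\fg$ then generates $T_X(-\log\partial X)$.
\end{proof}

\section{The normal sheaves}

By \eqref{seq} and Proposition \ref{log}, Theorem \ref{thm2} follows from the next result, in which twins are allowed.

\begin{prop}\label{normal}
For every boundary divisor $D$, we have
$$H^1(D,\cF_D)\simeq\bigoplus_\mu V_\mu\otimes\widetilde H^0(\Gamma_D(\mu),\CC),$$
where $\mu\in M$ runs over the dominant weights with $\mu(v_D)=-1$.
\end{prop}

\begin{proof}
Let $v=v_D$. Let $\varphi$ be the function on the maximal cones containing $v$ that is linear on each of them, with $\varphi(v)=1$, $\varphi(\alpha^\vee)=-1$ for $\alpha$ singular, and $\varphi=0$ on the other generators. In terms of the block of $v$, we have $\varphi(u)=u(\Delta_k)-u(\Delta_{k-1})$. This is non-negative for $u\in\cV$, by convexity of the sequence $u(\Delta_i)$.

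Say that $\lambda\in M$ is \emph{$v$-dominant} if $\lambda(v)=-1$ and $\lambda(\beta^\vee)\ge0$ for every $\beta\in S$ with $\beta(v)=0$. For such a weight, let $\Gamma(\lambda)$ be the graph whose vertices are the generators $h\neq v$, adjacent to $v$, with $(\lambda+\varphi)(h)<0$. Two vertices are joined if they lie in a common maximal cone with $v$. When $\lambda$ is dominant, this graph is $\Gamma_D(\lambda)$.

\smallskip\noindent\emph{First step.} The function $\lambda+\varphi$ descends to a continuous function on the image $\overline\cV$ of $\cV$ in $N_\RR/\RR v$. Let $\Omega(\lambda)\subset\overline\cV$ be the set where it is negative.

If a color $\beta^\vee$ is a vertex of $\Gamma(\lambda)$, then $\beta(v)<0$. Hence $v+th\in\cV$ for every vertex $h$ and small $t>0$, and $h$ defines a point of $\Omega(\lambda)$. Conversely, every point of $\Omega(\lambda)$ has a positive coefficient on some vertex. Since $\Omega(\lambda)$ is convex in each maximal cone, the components of $\Omega(\lambda)$ and of $\Gamma(\lambda)$ correspond bijectively.

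\smallskip\noindent\emph{Second step.} Let $\pi:\tX\to X$ be a smooth projective toroidal embedding on which the ideal $I_Z$ of $Z$ becomes invertible. Let $\tD$ be the strict transform of $D$, and let $\cL$ be the restriction to $\tD$ of $(I_Z\cdot\cO_{\tX})\otimes\pi^*\cO(D)$.

Globally generated line bundles on complete spherical varieties have no higher cohomology \cite{brion90}. Twisting $\cL$ by sufficiently ample bundles from $X$, we get $R^i\pi_*\cL=0$ for $i>0$. Since $D$ is normal, $\pi_*\cL$ is a subsheaf of $\cO_D(D)$. It contains $\cF_D$ and its sections vanish on $Z$, so it equals $\cF_D$. We are reduced to computing $H^1(\tD,\cL)$.

On a chart, $I_Z$ is generated by the $L$-translates of $\Delta_{k-1}$ and $\Delta_k$. So an invariant valuation $u$ takes the value $u(\Delta_{k-1})$ on it. Thus $\cL$ is the restriction of $\cO(\sum\varphi(u)D_u)$, where $D_u$ runs over the boundary divisors of $\tX$ meeting $\tD$.

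\smallskip\noindent\emph{Third step.} Let $P_v^-$ be the parabolic subgroup, opposite to a standard one, whose Levi subgroup $L_v$ is the centralizer of $v$. We use the structure of boundary divisors in toroidal embeddings (\cite[\S5]{dp}, \cite[\S29]{timashev}): $\tD=G\times_{P_v^-}F$, where $F$ is a smooth complete toroidal $L_v$-variety. Its open orbit $F^\circ$ is a symmetric space, hence affine. Its fan is the star of $v$ in the fan of $\tX$, and its boundary divisors are the $F_u=F\cap D_u$, $u\ne v$.

The highest weight vectors of $H^0(F^\circ,\cL)$ are the restrictions of the $f_\lambda$, for $\lambda$ $v$-dominant. Such a section has a pole along $F_u$ exactly when $(\lambda+\varphi)(u)<0$. By the argument of the first step, the components of its polar locus correspond to those of $\Omega(\lambda)$.

Let $\iota:F^\circ\to F$ be the inclusion, and $\cP=\iota_*\iota^*\cL/\cL$. Then $H^1(F,\cL)$ is the cokernel of $H^0(F^\circ,\cL)\to H^0(F,\cP)$. A section of $\cP$ is determined by its germs at the generic points of the $F_u$. Each chart of $F$ is the product of a unipotent group and a toric variety, and on it an eigensection of $\cP$ of weight $\lambda$ is a multiple of the class of $f_\lambda$.

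So a highest weight vector of $H^0(F,\cP)$ has a $v$-dominant weight $\lambda$, and it is a multiple of $f_\lambda$ along each component of the polar locus. These multiples can be chosen independently. Writing $V^{L_v}_\lambda$ for the simple $L_v$-modules, we get
$$H^0(F,\cL)=\bigoplus_{\Gamma(\lambda)=\emptyset}V_\lambda^{L_v},\qquad H^1(F,\cL)=\bigoplus_\lambda V_\lambda^{L_v}\otimes\widetilde H^0(\Gamma(\lambda),\CC).$$

\smallskip\noindent\emph{Fourth step.} We claim that $\lambda$ is dominant if $\Gamma(\lambda)$ is empty. In this case $\lambda\ge0$ on all the other generators adjacent to $v$. So Lemma \ref{convex} applies to $\tau=\{v\}$ and $K=\cV\cap\{\lambda<0\}$.

Suppose that $\lambda(\beta^\vee)<0$. Then $\beta(v)<0$, and no color of type $\beta$ is adjacent to $v$. The point $u=v+t\beta^\vee$ with $\beta(u)=0$ belongs to $K$. So it lies in a maximal cone containing $v$, with a positive coefficient on $v$. But $\beta\le0$ on all the generators of this cone, so $\beta(u)<0$. This contradiction proves the claim.

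Finally, the cocharacter $v$ acts on $H^0(F,\cL)$ and $H^1(F,\cL)$ with a single weight, so the unipotent radical of $P_v^-$ acts trivially on them. By the claim and Bott's theorem, the bundle on $G/P_v^-$ associated with $H^0(F,\cL)$ has no higher cohomology. The Leray spectral sequence identifies $H^1(\tD,\cL)$ with the sections of the bundle associated with $H^1(F,\cL)$. The Borel--Weil theorem retains exactly the dominant weights.
\end{proof}

\section{Irreducible symmetric spaces}

In this section $G/H$ is irreducible, and we prove Theorem \ref{thm1}.

\subsection{Separating faces}
Fix $v=v_D$ and a dominant $\mu\in M$ with $\mu(v)=-1$. By irreducibility, $\mu\le-1$ at every nonzero lattice point of $\cV$.

For a maximal cone $\sigma$ containing $v$, the cone $\sigma\cap\cV$ is spanned by lattice points at which $\varphi$ is $0$ or $1$. This follows from \eqref{rays} when $J'=0$, and it will be checked in Section \ref{twins} otherwise. So $\mu+\varphi\le0$ on $\sigma\cap\cV$. Its zero set $\Theta$ meets this cone along the face spanned by the points with $\varphi=1$ and $\mu=-1$.

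Call a face \emph{separating} if it has dimension $n-1$, contains $v$, lies in $\Theta$, and is not contained in a wall of $\cV$. One does not disconnect $\overline\cV$ by removing faces of codimension at least two, or faces of its boundary. Moreover, if $\Theta$ contains a cone of dimension $n$ and $\Omega(\mu)\neq\emptyset$, there is a separating face. Hence $\Gamma_D(\mu)$ is connected or empty unless there is a separating face.

\subsection{The case without twins}
A separating face is spanned by $n-1$ of the vectors $u_j$ of the block of $v$. If this block has rank $n$, the facet omitting $u_j$, $j<n$, lies in the wall $\alpha_j=0$. So a separating face is spanned by $u_1,\dots,u_{n-1}$. It is the trace on $\cV$ of a colored cone $\tau=\langle v,\alpha_1^\vee,\dots,\alpha_{n-2}^\vee\rangle$ of the fan. For $n\ge3$, the equality $\mu(u_2)=-1$ gives $\mu(\alpha_1^\vee)=1$.

Write $\mu=\sum\mu_\alpha\omega_\alpha$ and $v=-\sum v_\beta\omega_\beta^\vee$, using the system of indivisible roots of $R$. The coefficients are non-negative integers, and
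\begin{equation}\label{cartan}
\sum_{\alpha,\beta}\mu_\alpha v_\beta c_{\alpha\beta}=1,
\end{equation}
where the $c_{\alpha\beta}=\omega_\alpha(\omega_\beta^\vee)>0$ are the entries of the inverse Cartan matrix.

If $n=2$, both $v_\beta$ are positive since $v$ is not on a wall. The sums $\sum_\beta c_{\alpha\beta}$ are $1,1$ in type $\sA_2$, they are $3/2,2$ in type $\sB_2$, and $3,5$ in type $\sG_2$. So $R$ has type $\sA_2$, $v=-\omega_1^\vee-\omega_2^\vee$, and $\mu$ is a fundamental weight.

If $n\ge3$, then \eqref{cartan} contains the term $c_{\alpha_1\alpha_1}$, which must be at most $1$. The tables of fundamental weights leave two possibilities.
\begin{enumerate}
\item $\alpha_1$ is the first root of $\sB_n$, $\sC_n$ or $\sD_n$, and $c_{11}=1$. Then $\mu=\omega_1$ and $v=-\omega_1^\vee$. In types $\sB$ and $\sC$ the cone $\tau$ lies in the wall $\alpha_n=0$, which is excluded.
\item $\alpha_1$ is the first root of $\sA_n$, and $c_{11}=n/(n+1)$. The rest of \eqref{cartan} is then a single term $c_{1n}$ or $c_{n1}$. If $\mu=\omega_1+\omega_n$ and $v=-\omega_1^\vee$, then $\tau$ lies in the wall $\alpha_n=0$. So $\mu=\omega_1$ and $v=-\omega_1^\vee-\omega_n^\vee$.
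\end{enumerate}
We have obtained the weights $\mu$ and the cones $\tau$ of (A) and (D).

Conversely, suppose that $\omega_1\in M$ and that such a cone $\tau$ is in the fan. Then $\tau\cap\cV$ is the only separating face for $\mu=\omega_1$. Its own facets lie in walls, so it cuts $\cV$ into two halves, and in each half $\Omega(\mu)$ is connected or empty.

Consider the maximal cone $\sigma\supset\tau$ on one side. If $\sigma\cap\cV\not\subset\Theta$, then $\Omega(\mu)$ meets this side. Otherwise $\sigma$ is a single block with $\mu(u_n)=-1$. This means that $\sigma=\langle\tau,\alpha_{n-1}^\vee\rangle$, or that $\sigma=\langle\tau,\alpha_n^\vee\rangle$ in type $\sD$. All the other facets of $\sigma\cap\cV$ then lie in walls, so $\sigma$ covers the whole side, and $\Omega(\mu)$ misses it.

Thus $\Gamma_D(\mu)$ has two components under the conditions of (A) or (D), and at most one in all other cases. By Theorem \ref{thm2}, this proves Theorem \ref{thm1} when $G/H$ has no twin colors. The first assertion of the theorem follows, as $\omega_1$ is not in the root lattice.

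\medskip\noindent\emph{Remark.} Both configurations occur in every rank. The Grassmannian $G(n,2n)$, acted on by $SO_{2n}$, has maximal cones $\langle\tau,\alpha_{n-1}^\vee\rangle$ and $\langle\tau,\alpha_n^\vee\rangle$. Blowing up its two closed orbits gives (D). For $SL_{n+1}/SO_{n+1}$, the cone $\langle\tau,\alpha_{n-1}^\vee\rangle$ defines a smooth embedding. Up to duality, its chart is obtained from the hypersurface $\det x=t^{n+1}$ by setting $x_{11}=1$ and dividing the Schur complement by $t$. Completing it to a smooth projective embedding, and blowing up its closed orbit, gives (A).

\subsection{Twin colors}\label{twins}
An irreducible space with twin colors $C^\pm$ is Hermitian, of type $\sC_n$ or $\sB\sC_n$. So the following statement completes the proof of Theorem \ref{thm1}.

\begin{prop}
If $G/H$ is irreducible and has twin colors, then $H^1(X,T_X)=0$.
\end{prop}

\begin{proof}
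The lattice $M$ has a basis of strongly orthogonal roots $\ep_1,\dots,\ep_n$. In the dual coordinates, $\cV=\{x_1\le\dots\le x_n\le0\}$ and the twins map to $(0,\dots,0,1)$. A nonzero dominant weight $\mu\in M$ satisfies $\mu\le x_1$ on $\cV$.

Let $W^\pm$ be the union of the orbits contained in $C^\pm$. These two closed sets are disjoint, and they play symmetric roles. The translates of $C^+$ define a morphism on $X\setminus W^+$, so
$$X\setminus W^+=G\times_QF,$$
where $Q$ is opposite to the stabilizer of $C^+$. Write $Q=\fp\rtimes K$ with $K\supset T$. Then $\fp$ is a block of rank $n$, with highest weight $-\gamma$, and it is the open $Q$-orbit in $F$. Let $\xi$ be the vector field on $F$ induced by its highest weight vector.

For a closed orbit $Y\subset W^-$, the chart $X_Y\cap F$ is $(P^u\cap K)\times(J\oplus J')$, where $J'$ is a single block of rank $k<n$. By the proof of Proposition \ref{charts}, we have $\xi=\chi\partial_c$ on $J\oplus J'$, where $\chi$ is a monomial in the determinants of $J$. The $j$-th minor of $J'$ is $\chi^j$ times the eigenfunction of weight $\ep_{n-k+1}+\dots+\ep_{n-k+j}$. So for $u=(x_1,\dots,x_n)$, the minors of $J'$ satisfy
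\begin{equation}\label{incr}
u(\Delta_j)-u(\Delta_{j-1})=u(\chi)+x_{n-k+j}.
\end{equation}

\smallskip\noindent\emph{First step: $H^1(\cF_D)=0$.} By \eqref{incr}, a point $u\in\sigma$ is in $\cV$ if and only if the sequences $u(\Delta_i)$ are convex in all blocks, and the last increment in $J'$ is at most $u(\chi)$. So $\sigma\cap\cV$ is spanned by the lattice points obtained from a vector $u_j$ of a block of $J$ by prescribing increments $(0,\dots,0,m,\dots,m)$ in $J'$, with $m=u_j(\chi)$. At these points $\varphi$ is $0$ or $1$, as announced.

A lattice point of $\cV$ where $\mu=-1$ has $x_1=-1$, so it lies on an edge of $\cV$. Any $n-1$ edges span a wall. So there is no separating face, and $H^1(\cF_D)=0$ for every $D$.

\smallskip\noindent\emph{Second step: the sheaf $\cN$.} Let $\cN=T_X(-\log\partial X)/\cS$. It has the same $H^1$ as $T_X(-\log\partial X)$. By Lemma \ref{block} it corresponds on each chart to a quotient of $\CC[J]\otimes E(J')$, so it is supported on $W^+\cup W^-$. Its part $\cN^-$ on $W^-$ is induced from a $Q$-linearized coherent sheaf $\cN_F$ on $F$.

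On a chart, an eigensection of $\cN_F$ for $B\cap K$ is the class of $f\partial_c$, where $f$ is a monomial in the minors that does not involve the equation of $C^-$. Write it as $f_\mu\xi$. Its weight is $\mu-\gamma$, and \eqref{incr} gives
\begin{equation}\label{weights}
\mu\neq0,\qquad\mu(0,\dots,0,1)=0,\qquad\mu(g)\ge-g(\chi)=\ep_n(g)
\end{equation}
for every boundary generator $g$ of $\sigma$. Here $\mu\ne0$ because $\xi$ comes from $\fg$. The second condition implies that $\langle\mu-\gamma,\gamma^\vee\rangle=-2$.

We will use twice that a nonzero section of a $Q$-linearized sheaf supported on $W^-\cap F$ is nonzero on one of these charts. Otherwise the $Q$-module that it generates would vanish on the charts, hence on their translates, which cover the support.

\smallskip\noindent\emph{Third step: every highest weight $\lambda$ of the $K$-module $H^1(F,\cN_F)$ has $\langle\lambda,\gamma^\vee\rangle\le-2$.} Filter $\cN_F$ so that each graded piece $\cM$ is torsion free on the closure of a $Q$-orbit $O\subset W^-$. It suffices to treat $\cM$. On a chart, taking invariants under the unipotent radical of $B\cap K$ is exact. So the eigensections of $\cM$ have weights that pair to $-2$ with $\gamma^\vee$.

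The same holds for rational eigensections. Indeed their denominators are eigenfunctions on $\overline O\subset C^-$, whose weights are orthogonal to $\gamma$. If $j$ is the inclusion of $O$, it therefore holds for the highest weights of $H^0(j_*j^*\cM/\cM)$.

On the other hand, $O$ fibers over a flag variety of $K$ with affine fibers. To see this, choose a parabolic subgroup of $Q$ that contains the stabilizer, and whose unipotent radical contains that of the stabilizer. By Bott's theorem, each highest weight of $H^1(O,\cM)$ has the form $\lambda+m\delta$. Here $\lambda$ is the weight of a rational eigensection, $\delta\neq\gamma$ is a simple root, and $m>0$. Such a weight pairs to at most $-2$ with $\gamma^\vee$. Since $H^1(j_*j^*\cM)\subset H^1(O,\cM)$, the assertion follows.

\smallskip\noindent\emph{Fourth step.} By the previous step, the bundle on $G/Q$ associated with $H^1(F,\cN_F)$ has no sections. Hence
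$$H^1(X,\cN^-)=H^1(G/Q,H^0(F,\cN_F)).$$
By Bott's theorem, each constituent of this module is some $V_\mu$, where $\mu$ is dominant and $\mu-\gamma$ is a highest weight of $H^0(F,\cN_F)$. So \eqref{weights} holds for some maximal cone $\sigma$.

Each boundary generator $g=(x_1,\dots,x_n)$ of $\sigma$ then satisfies $x_1\ge\mu(g)\ge x_n$. This forces $g=(-1,\dots,-1)$, $\mu=\ep_1$ and $n\ge2$. So $J$ is a single block. It has rank one, because $\alpha_i(g)=0$ for $i<n$. Therefore $\sigma=\langle g,\alpha_2^\vee,\dots,\alpha_n^\vee\rangle$, which contains $\cV$. This is the colored fan of
$$X_0=G\times_Q\PP(\fp\oplus\CC).$$
We conclude from \eqref{seq} that $X$ is rigid, unless possibly it is $X_0$ or the analogous variety for $C^+$.

\smallskip\noindent\emph{Last step.} For $X=X_0$, we have just seen that $H^1(T_X(-\log\partial X))$ is zero or a single copy of $V_{\ep_1}=\fg$, where we take $G$ simple. The boundary is $D=G\times_Q\PP(\fp)$, and $H^0(\cO_D(D))=H^0(G/Q,T_{G/Q})=\fg$. It suffices to show that the coboundary map of \eqref{seq} is not zero on this module.

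Otherwise $\fg$ lifts equivariantly to vector fields on $X$. These descend to $G/Q$, and after subtracting fields induced by $G$ we may suppose that they are vertical. Restricting them to $F$ gives a $Q$-equivariant map
$$\fg\lra\mathfrak{pgl}(\fp\oplus\CC)=\fp^*\oplus\mathfrak{gl}(\fp)\oplus\fp.$$
It respects the gradings by the center of $K$, and its image contains $\fp^*$. So the image contains $[\fp,\fp^*]=\mathfrak{gl}(\fp)$, and $\dim\fk\ge(\dim\fp)^2$. This is impossible, since $\fk$ is a proper subalgebra of $\mathfrak{gl}(\fp)$ when $n\ge2$.
\end{proof}

\section{Fano varieties}

We return to an arbitrary symmetric space, and we prove Theorem \ref{thm3}.

\subsection{Exceptional weights}
Let $\kappa$ be the half-sum of the positive restricted roots, counted with multiplicities. The anticanonical bundle has a $B$-eigensection of weight $\kappa$ that vanishes to order one along each boundary divisor \cite{brion97}. Since $H$ preserves a nondegenerate quadratic form on $\fg/\mathfrak h$, the square of this section is $f_{2\kappa}$ times an invariant section on $G/H$. So $-K_X=\sum n_hh$, with $n_h=1$ for a boundary divisor and $n_h=\kappa(\alpha^\vee)$ for a color of type $\alpha$.

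For a maximal cone $\sigma$, let $m_\sigma$ be the linear form equal to $n_h$ on the generators $h$ of $\sigma$. By \cite[Th\'eor\`eme 3.3]{brion89}, $X$ is Fano if and only if
\begin{equation}\label{ample}
m_\sigma(h)<n_h\quad\text{for every $\sigma$ and every generator $h$ not in $\sigma$.}
\end{equation}
If a twin color belonged to $\sigma$, its twin would violate this inequality. So in a Fano variety no twin color contains an orbit.

Say that a dominant weight $\mu\in M$ is \emph{exceptional} if there are a boundary divisor $D$ and a root $\alpha$, singular for $D$, such that
\begin{itemize}
\item[(i)] $\mu(v_D)=-1$ and $\mu(\alpha^\vee)=0$,
\item[(ii)] $\mu(v_{D'})\ge0$ for every boundary divisor $D'\ne D$ that meets $Z_\alpha$,
\item[(iii)] $\mu(v_{D''})<0$ for some boundary divisor $D''\ne D$.
\end{itemize}

\begin{prop}\label{fano}
If $X$ is Fano, then $H^1(X,T_X)$ is the direct sum of the $V_\mu$ for $\mu$ exceptional, each with multiplicity one.
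\end{prop}

\begin{proof}
The divisor $D$ is Gorenstein with rational singularities, and $\cO_D(D)=\omega_D\otimes\omega_X^{-1}$. So $H^1(\cO_D(D))=0$ by Kodaira vanishing. As $H^1(\cO_X)=0$, the group $H^1(\cF_D)$ is the cokernel of
$$H^0(X,\cO(D))\lra\bigoplus_\alpha H^0(Z_\alpha,\cO(D)).$$
On the charts meeting $Z_\alpha$, the eigensections of $\cO(D)|_{Z_\alpha}$ are the monomials in the minors that involve neither $\Delta_{k-1}$ nor $\Delta_k$, divided by $\Delta_k$. So the highest weight vectors of $H^0(Z_\alpha,\cO(D))$ are the restrictions of the $f_\mu$, for $\mu$ dominant and satisfying (i) and (ii). Such an $f_\mu$ is a section of $\cO(D)$ on all of $X$ exactly when (iii) fails.

It remains to show that a dominant $\mu$ satisfies (i) and (ii) for at most one pair $(D,\alpha)$. Let $v=v_D$ and
$$K_\alpha=\{u\in\cV:\ \alpha(u)=0,\ \mu(u)<0\}.$$
This convex set contains $2v+\alpha^\vee$. In a maximal cone containing $v$ and $\alpha^\vee$, a point of $K_\alpha$ has a positive coefficient on $v$ by (ii). It then has a positive coefficient on $\alpha^\vee$, because $\alpha(u)=0$. By Lemma \ref{convex}, every maximal cone meeting $K_\alpha$ contains $v$ and $\alpha^\vee$.

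Let $(D',\beta)$ be another such pair. There is a point $v+x\alpha^\vee+y\beta^\vee$, with $x,y\ge0$, on which $\alpha$ and $\beta$ vanish. It belongs to $K_\alpha\cap K_\beta$. So some maximal cone contains $v$, $\alpha^\vee$, $v_{D'}$ and $\beta^\vee$. Then $D'=D$ by (ii), and $\beta=\alpha$ since this cone has only one root singular for $D$.
\end{proof}

\subsection{The seven exceptions}
Suppose that $G/H$ is irreducible and that $X$ is Fano and not rigid. By Theorem \ref{thm1} we are in case (A) or (D), and $\mu=\omega_1$ is exceptional for the divisor with vector $v$. The conditions $\alpha(v)<0$ and $\mu(\alpha^\vee)=0$ leave only case (A), with $\alpha=\alpha_n$.

Since $\mu<0$ on $\cV\setminus\{0\}$, the set $K_\alpha$ is the whole wall $\alpha_n=0$ minus the origin. By (ii), a maximal cone meeting it has no boundary generator other than $v$. So this cone is the single block $\langle v,\alpha_n^\vee,\dots,\alpha_2^\vee\rangle$, on which $\omega_2-\omega_1\ge0$. For $n\ge3$ the wall contains $-\omega_2^\vee$, where $\omega_2-\omega_1<0$. Hence $n=2$.

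So $R$ has type $\sA_2$ and $M$ is the weight lattice. This means that $G/H$ is the open orbit of some $X_a$, and then $\kappa(\alpha_1^\vee)=\kappa(\alpha_2^\vee)=a$. Put $w=2v+\alpha_1^\vee$. In the basis $(v,w)$ of $N$ we have
$$\alpha_1^\vee=w-2v,\qquad\alpha_2^\vee=v-w.$$
The fan contains $\langle v,\alpha_2^\vee\rangle$, and the rest of $\cV$ is the cone $\langle v,w\rangle$. A maximal cone $\langle g,\alpha_1^\vee\rangle$ would have $\alpha_1(g)=-1$, so $g=v+yw$ with $y\ge0$. Its determinant is $1+2y$, so $g=v$, which (A) excludes.

Hence $\langle v,w\rangle$ is subdivided by boundary generators $v=g_0,\dots,g_l=w$, with $g_{i-1}+g_{i+1}=b_ig_i$ and $b_i\ge1$. Condition \eqref{ample} forces $b_i=1$. Two consecutive values equal to $1$ would give $g_{i+2}=-g_{i-1}$, which is impossible. So $l\le2$.

The fan of $X_a$ has maximal cones $\langle v,\alpha_1^\vee\rangle$ and $\langle v,\alpha_2^\vee\rangle$. So $l=1$ gives $X'_a$, and $l=2$ gives $X''_a$, with $g_1=v+w$. The values of the forms $m_\sigma$ are as follows.
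$$\begin{array}{c|ccccc}
\sigma&v&w&v+w&\alpha_1^\vee&\alpha_2^\vee\\ \hline
\langle v,\alpha_2^\vee\rangle&1&1-a&2-a&-1-a&a\\
\langle v,w\rangle&1&1&&-1&0\\
\langle v,v+w\rangle&1&0&1&-2&1\\
\langle v+w,w\rangle&0&1&1&1&-1
\end{array}$$
By \eqref{ample}, $X'_a$ is always Fano, and $X''_a$ is Fano exactly for $a\ge2$. In both cases Theorem \ref{thm1} gives $H^1(T_X)=V_{\omega_1}$, of dimension $3a+3$. This proves part (3) of Theorem \ref{thm3} and its last assertion. Since deformations of Fano manifolds are unobstructed, these seven varieties do have nontrivial small deformations.

\subsection{Picard number at most two}
The varieties $X'_a$ and $X''_a$ have Picard numbers two and three. So part (2) of Theorem \ref{thm3} follows from the next statement.

\begin{prop}
If $X$ is Fano and not infinitesimally rigid, its Picard number is at least two. If it is equal to two, then $G/H$ is irreducible.
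\end{prop}

\begin{proof}
Let $\mu$ be exceptional for $(D,\alpha)$. Put $v=v_D$, $v''=v_{D''}$ and $p=2v+\alpha^\vee$. For large $t$, the point $v''+tp$ lies in a maximal cone $\sigma=\langle v,\alpha^\vee,g_1,\dots,g_{n-2}\rangle$. So
$$v''=xv-y\alpha^\vee+\sum x_ig_i,\qquad x_i\ge0.$$
Conditions (ii) and (iii) give $x\ge1$. They also show that $v''\notin\sigma$, so $y\ge1$.

The block of $v$ in $\sigma$ has rank two. Otherwise the convex sequence $v''(\Delta_i)$ would start with $0$ and a non-negative term, and would later reach $-y<0$. In particular $\alpha(g_i)=0$ for all $i$.

Since $X$ has no nonconstant regular function, some generator $g=x'v+y'\alpha^\vee+\cdots$ has $x'<0$. The Picard number is the number of generators minus $n$, so it is at least two. Suppose that it is two. Then the only generators are $v''$, $g$ and those of $\sigma$. From $\alpha(g)=-x'+2y'\le0$ we get $y'<0$.

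A maximal cone containing $v''$ cannot contain $\alpha^\vee$, since $\alpha(v'')=-x-2y<-1$. If it did not contain $v$, it would be $\langle v'',g,g_1,\dots,g_{n-2}\rangle$, whose determinant is $xy'+yx'\le-2$. So every maximal cone containing $v''$ contains $v$.

It follows that $v''-tv\notin\cV$ for small $t>0$. Hence some $\beta\in S$ has $\beta(v'')=0$ and $\beta(v)<0$. This root differs from $\alpha$, so its color is not in $\sigma$, and $g=\beta^\vee$. As $\beta(g_i)\le0$, the equality $\beta(v'')=0$ forces $\beta(\alpha^\vee)<0$.

Suppose that $n\ge3$. Then $\sigma$ has a second block; let $u$ be the last of its vectors \eqref{rays}. All the simple roots except $\beta$ vanish on $p$ and on $u$, while $\beta(p)<0$. So for small $t>0$, the point $p-tu$ lies in $\cV$ but not in $\sigma$. It lies in another maximal cone containing $v$ and $\alpha^\vee$. This cone does not contain $v''$, so it contains $\beta^\vee$. It then has two roots singular for $D$, which is impossible.

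Hence $n=2$ and $S=\{\alpha,\beta\}$. Since $\beta(\alpha^\vee)<0$, the space $G/H$ is irreducible.
\end{proof}

\subsection{Quadrics}
In Picard number three the list of exceptions becomes infinite. Let $p,q\ge4$, and let $SO_p\times SO_q$ act on the quadric $q_1(x)=q_2(y)$ in $\PP(\CC^p\oplus\CC^q)$. The two simple restricted roots $\alpha,\beta$ are orthogonal, with $\kappa(\alpha^\vee)=p-2$ and $\kappa(\beta^\vee)=q-2$. The boundary divisor has vector $v=-(\alpha^\vee+\beta^\vee)/2$.

Blow up the closed orbit $\{y=0\}$, and then the intersection of the two boundary divisors. With $w=-\alpha^\vee$, the maximal cones of the resulting variety $X$ are $\langle\alpha^\vee,v\rangle$, $\langle v,v+w\rangle$ and $\langle v+w,w\rangle$. Condition \eqref{ample} holds, and the only exceptional weight is $\beta$.

So $X$ is Fano of Picard number three, and $H^1(X,T_X)$ is the space of harmonic quadratic forms on $\CC^q$. These deformations can be seen directly. The second center is a product of quadrics $\mathbb Q^{p-2}\times\mathbb Q^{q-2}$ in the exceptional divisor $\mathbb Q^{p-2}\times\PP^{q-1}$, and its second factor can be moved.

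\medskip\noindent\emph{Question.} What replaces Theorem \ref{thm2} when $G/H$ is reducible and a twin color contains an orbit? Proposition \ref{normal} still holds, but one would need to compute the coboundary maps from the cohomology of the sheaves $\cF_D$ to that of $\cN$.

\begin{thebibliography}{99}

\bibitem{bb} Bien F., Brion M., \emph{Automorphisms and local rigidity of regular varieties}, Compositio Math. \textbf{104} (1996), 1--26.

\bibitem{bott} Bott R., \emph{Homogeneous vector bundles}, Ann. of Math. \textbf{66} (1957), 203--248.

\bibitem{brion89} Brion M., \emph{Groupe de Picard et nombres caract\'eristiques des vari\'et\'es sph\'eriques}, Duke Math. J. \textbf{58} (1989), 397--424.

\bibitem{brion90} Brion M., \emph{Une extension du th\'eor\`eme de Borel--Weil}, Math. Ann. \textbf{286} (1990), 655--660.

\bibitem{brion97} Brion M., \emph{Curves and divisors in spherical varieties}, in Algebraic groups and Lie groups, Cambridge Univ. Press 1997, 21--34.

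\bibitem{cfl} Chen Y., Fu B., Li Q., \emph{Rigidity of projective symmetric manifolds of Picard number $1$ associated to composition algebras}, \'Epijournal G\'eom. Alg\'ebrique, special volume in honour of C. Voisin (2023), Article 4.

\bibitem{dp} De Concini C., Procesi C., \emph{Complete symmetric varieties}, in Invariant theory, Lecture Notes in Math. \textbf{996}, Springer 1983, 1--44.

\bibitem{fk} Faraut J., Kor\'anyi A., Analysis on symmetric cones, Oxford Univ. Press 1994.

\bibitem{fuli} Fu B., Li Q., \emph{Rigidity of wonderful group compactifications under Fano deformations}, arXiv:2007.00275.

\bibitem{ilten} Ilten N., \emph{Deformations of smooth toric surfaces}, Manuscripta Math. \textbf{134} (2011), 123--137.

\bibitem{kp19} Kim S.-Y., Park K.-D., \emph{On the deformation rigidity of smooth projective symmetric varieties with Picard number one}, C. R. Math. Acad. Sci. Paris \textbf{357} (2019), 889--896.

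\bibitem{kp23} Kim S.-Y., Park K.-D., \emph{Deformation rigidity of the double Cayley Grassmannian}, arXiv:2311.14331.

\bibitem{knop} Knop F., \emph{A Harish-Chandra homomorphism for reductive group actions}, Ann. of Math. \textbf{140} (1994), 253--288.

\bibitem{manivel} Manivel L., \emph{The double Cayley Grassmannian}, arXiv:2004.00313.

\bibitem{pp} Pasquier B., Perrin N., \emph{Local rigidity of quasi-regular varieties}, Math. Z. \textbf{265} (2010), 589--600.

\bibitem{pv} Pasquier B., Villeneuve L., \emph{Local rigidity of projective smooth horospherical varieties of Picard number two}, arXiv:2512.10694.

\bibitem{ruzzi10} Ruzzi A., \emph{Geometrical description of smooth projective symmetric varieties with Picard number one}, Transform. Groups \textbf{15} (2010), 201--226.

\bibitem{ruzzi11} Ruzzi A., \emph{Smooth projective symmetric varieties with Picard number one}, Internat. J. Math. \textbf{22} (2011), 145--177; arXiv:math/0702340.

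\bibitem{ruzzi12} Ruzzi A., \emph{Fano symmetric varieties with low rank}, arXiv:1012.4171.

\bibitem{schmid} Schmid W., \emph{Die Randwerte holomorpher Funktionen auf hermitesch symmetrischen R\"aumen}, Invent. Math. \textbf{9} (1969), 61--80.

\bibitem{tchoudjem} Tchoudjem A., \emph{Cohomologie des fibr\'es en droites sur les compactifications des groupes r\'eductifs}, arXiv:math/0303125.

\bibitem{timashev} Timashev D., Homogeneous spaces and equivariant embeddings, Encyclopaedia of Math. Sciences \textbf{138}, Springer 2011.

\bibitem{vust} Vust T., \emph{Plongements d'espaces sym\'etriques alg\'ebriques: une classification}, Ann. Scuola Norm. Sup. Pisa \textbf{17} (1990), 165--195.

\end{thebibliography}
\end{document}
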